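# Switching along circuits: flow reconfiguration for all large k, and exponentially many flows avoiding forbidden values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We apply the circuit switches used by Song and Zhu in their work on shortest cycle covers to two other problems on flows. First, we show that for every k ≥ 30000, any two nowhere-zero integer k-flows of a graph can be transformed into each other by changing one circuit at a time. The same holds for many smaller k, starting with k = 24. This proves a conjecture of Esperet, Hendrey, Lagoutte, Marseloo, Norin and Steiner for all but finitely many k. Second, we prove in full the conjecture of DeVos, Langhede, Mohar and Šámal on the number of flows avoiding forbidden values.

## 1. Introduction

Graphs are finite, may have loops and parallel edges, and carry a fixed orientation. Flows may take the value 0 unless called nowhere-zero. A *k-flow* is an integer flow with all absolute values below k. A *circuit* C is a connected 2-regular subgraph with a direction of traversal. We write χ_C for its signed incidence vector, and use the same notation for paths.

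### Reconfiguration

Let 𝓕(G,k) be the graph whose vertices are the nowhere-zero k-flows of G, two being adjacent if they differ by a multiple of some χ_C. Define 𝓕(G,A) in the same way for an abelian group A. Empty graphs count as connected.

Esperet et al. [6] introduced these graphs. They observed that if 𝓕(G,k) is connected, then so is 𝓕(G,ℤ_k), and they conjectured the converse ([6, Problem 2.6], restated in [3]).

**Conjecture A.** If 𝓕(G,ℤ_k) is connected, then 𝓕(G,k) is connected.

The following was known.

* 𝓕(G,5) can be disconnected. For planar G and k ≥ 7, 𝓕(G,k) is connected. For every G, 𝓕(G,A) is connected if A = ℤ₂⁸ or |A| ≥ 1.15·10⁶⁹⁴ [6].
* Conjecture A holds for k = 3 (Cranston, Li, Su, Wang and Xu [3]).
* Goel [7] proved that 𝓕(G,k) is connected for Eulerian G and k ≥ 4. He also showed that moves by ±1 and ±2 lift from ℤ_k to the integers, which gives Conjecture A for k ≤ 5.
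* In [7, Section 1], Goel reports his earlier results for all bridgeless graphs. They cover all groups of order at least 3024, some smaller groups such as ℤ₅₅, and particular integers k, such as 729. He lists Conjecture A as open.

Thus particular integers k were known to work for all graphs. To my knowledge, it was not known that every large k does.

**Theorem 1.** 𝓕(G,k) is connected for every graph G in each of the following cases.

(a) k ≥ 30000.

(b) k is not a prime power and has at least four prime factors, counted with multiplicity. The first such values are 24, 36, 40, 48, 54, 56 and 60.

**Corollary 2.** Conjecture A holds for all k in Theorem 1 and for all k ≤ 6.

I do not prove Conjecture A for the remaining k between 7 and 29999. I know Goel's earlier results only from the summary in [7], which lists examples, so individual values in (b) may overlap with his.

### Counting

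Let G be 3-edge-connected, with n ≥ 2 vertices and m edges. Let Γ be a finite abelian group with |Γ| ≥ 6, and let b: E(G) → Γ. Jaeger, Linial, Payan and Tarsi [9] proved that some Γ-flow φ *avoids* b, meaning that φ(e) ≠ b(e) for every edge e.

DeVos, Langhede, Mohar and Šámal [4, Conjecture 1.10] conjectured that there are at least cⁿ such flows, for an absolute constant c > 1. They proved this for |Γ| ≥ 8. For ℤ₆ they obtained 2^{√ℓ/log ℓ} flows, where ℓ = m − n ≥ 11. For ℤ₇ they gave no nontrivial bound. We settle the conjecture.

**Theorem 3.** At least 2^{(m−n+1)/4} ≥ 2^{n/8} Γ-flows avoid b.

### Method

To control the zeros of a ℤ₂²-flow on a circuit C, Song and Zhu [10, Lemma 2.1] leave C along a path P in the support of a quotient flow. They add an element of the kernel along P and a segment of C. This switch cannot create a zero on P. They combine it with averaging over the shifts of C.

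We use switches in the support of a quotient flow to count flows (Section 3), to lift moves to the integers (Lemma 5), and to equidistribute flow values (Section 6). For general k there may be no useful subgroups. There we move a circuit one segment at a time, closing each segment by a path in a forest (Section 7).

Covering a graph by complements of spanning forests goes back to Jaeger [8]. Contraction of reducible subgraphs was used for flow reconfiguration in [3].

## 2. Standard facts

We identify subgraphs with edge sets. Write ν(H) for the dimension of the cycle space of H. A *flow on H* is a flow that vanishes outside H. For a real vector h, put |h| = max_e |h(e)|.

**(F1)** If F is a maximal forest of H, then arbitrary values on H∖F extend uniquely to a flow on H, using fundamental circuits.

**(F2)** Every integer flow h is a sum of vectors χ_C, where each C *conforms* to h, meaning that χ_C(e)h(e) > 0 for all e ∈ C.

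**(F3)** Every real flow x is a convex combination of integer flows z with |z − x| < 1.

By (F1), every ℤ_q-flow is the residue of an integer flow g₀. If z rounds g₀/q as in (F3), then g₀ − qz is a q-flow with the same residue. This is Tutte's lifting theorem.

## 3. Proof of Theorem 3

Put ν = m − n + 1. Since m ≥ 3n/2, we have m < 3ν and ν > n/2. By [9], fix a flow φ avoiding b, and put d = φ − b. We count flows h for which d + h is nowhere zero.

For a ≠ 0, let E_a = {e : d(e) = ±a}. Take any even subgraph of G − E_a, decompose it into circuits, and add a along each of them. No zero is created, and different even subgraphs give different flows. So there are at least

$$2^{\nu-|E_a|} \tag{1}$$

solutions. (Compare [4, Lemma 3.1] and [6, Section 3].)

If |Γ| ≥ 8, there are at least four classes {a,−a}. Some class has |E_a| ≤ m/4 < 3ν/4, and (1) suffices.

For the other two groups we use a standard consequence of the Alon–Füredi theorem [1], applied to group colourings in [2]: a polynomial of degree at most D that is nonzero at some point of 𝔽_q^ν is nonzero at no fewer than q^{ν−D/(q−1)} points.

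For Γ = ℤ₇, apply this to ∏_e (d(e) + h(e)), which is nonzero at h = 0. We get at least 7^{ν−m/6} > 7^{ν/2} solutions.

For Γ = ℤ₆, consider flows h with values in {0,2,4} ≅ 𝔽₃. They form a space of dimension ν, and they cannot create a zero where d is odd. Applying the polynomial bound to the product over E₂ gives at least 3^{ν−|E₂|/2} solutions. The sets E₁, E₂, E₃ partition E(G), so

$$(\nu-|E_1|)+(\nu-|E_3|)+2(\nu-|E_2|/2)=4\nu-m>\nu .$$

One of the three bracketed quantities exceeds ν/4. The corresponding bound proves the theorem. ∎

## 4. Lifting moves to the integers

For y ∈ ℤ_k, let ⟨y⟩ be its representative in (−k/2, k/2], and put ‖y‖ = |⟨y⟩|. A *lift* of a nowhere-zero ℤ_k-flow f is a k-flow with residue f.

**Lemma 4.** All lifts of f lie in one component of 𝓕(G,k). Moreover, there is a random lift g such that Pr(|g(e)| > k/2) ≤ ‖f(e)‖/k for every edge e.

*Proof.* Two lifts differ by k times a {0,±1}-valued flow. By (F2), this flow splits into edge-disjoint circuits, which we change one at a time.

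For the second claim, let g₀ be an integer flow with residue f. By (F3), choose a random rounding z of g₀/k with mean g₀/k. Then g = g₀ − kz is a lift with mean zero. If r ∈ {1,…,k−1} represents f(e), then g(e) equals r − k with probability r/k, and equals r otherwise. ∎

For nowhere-zero ℤ_k-flows, write **f ∼ f′** if their lifts lie in the same component of 𝓕(G,k). In a move from f to f + aχ_C with a ∈ ℤ, an edge e *crosses zero* if f(e) + tχ_C(e) = 0 for some integer t strictly between 0 and a.

**Lemma 5.** Let f and f′ = f + aχ_C be nowhere-zero ℤ_k-flows. Then f ∼ f′ in each of the following cases.

(i) a divides k.

(ii) |a| = 2.

(iii) |a| ≤ 4, k ≥ 10, and at most three edges cross zero.

*Proof.* Reversing C if necessary, assume a > 0.

(i) Take an integer flow g ≡ f (mod a) with |g| < a, and let R be its support. Reorient the edges so that g > 0 on R. Call a circuit D *backward* if χ_D ≤ 0 on R.

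Suppose that D is backward, that f₁ ≡ g (mod a), and that f₁ and f₁ + aχ_D are nowhere-zero. By Tutte's theorem for ℤ_{k/a}, there is an integer flow η with |η| ≤ k/a − 1 and f₁ ≡ g + aη (mod k). Both |g| and |g + aχ_D| are at most a. Hence g + aη and g + aχ_D + aη take values in [−k,k]. They are nonzero modulo k, so they are adjacent lifts. Thus f₁ ∼ f₁ + aχ_D.

We now reroute C through R. By (F2), every edge of R lies on a directed circuit in R. Choose such a circuit for each e ∈ R with χ_C(e) = 1, and let z be the sum of their vectors. Then χ_C − z is nonpositive on R and equals χ_C outside R. By (F2), it splits into backward circuits that use each edge outside R at most once.

Starting from f, add a along these circuits in turn. Edges of R stay nonzero modulo a, and every other edge takes only the values f(e) and f′(e). So f ∼ f′ − az. Since −z is a sum of backward circuits inside R, we also have f′ ∼ f′ − az.

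(ii) This case is due to Goel [7]. Take a k-flow g with residue f + χ_C. Then g − χ_C and g + χ_C take values in [−k,k] and are nonzero modulo k, so they lift f and f′.

(iii) Each crossing edge has ‖f(e)‖ ≤ 3. Since 9/k < 1, Lemma 4 gives a lift g with |g(e)| ≤ 3 on all crossing edges. On these edges, g + aχ_C has absolute value at most 7. On all other edges the move meets no multiple of k. So g + aχ_C lifts f′. ∎

For k ≤ 6, every nonzero residue has a representative covered by (i) or (ii). This proves Conjecture A for k ≤ 6. The rest of Corollary 2 follows from Theorem 1.

## 5. Frames

To prove Theorem 1, we may assume that G is connected and bridgeless. If {e,e′} is an edge cut, every flow satisfies f(e) = ±f(e′), and every circuit contains both edges or neither. Contracting e therefore leaves 𝓕(G,k) unchanged.

So assume from now on that G = (V,E) is 3-edge-connected, possibly with one vertex. For every H ⊊ E, the graph G/H has one vertex or has minimum degree at least 3. Hence

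$$\nu(G/H)>|E\setminus H|/3. \tag{2}$$

From now on, flows take values in ℤ_k unless stated otherwise.

Call B ⊆ H *free in H* if it is disjoint from some maximal forest of H. By (F1), a flow on H can be prescribed arbitrarily on B. The free sets form the cographic matroid of H, whose rank function is

$$r_H(S)=\nu(H)-\nu(H\setminus S).$$

A **frame** is a tuple 𝔅 = (B₀,B₁,B₂,B₃) of edge sets, each free in their union H. The sets may overlap or be empty. Note that H has no bridges. If 𝔅′ is a frame of G/H, then the sets B_i ∪ B_i′ form a frame of G, as one sees by joining the corresponding forests.

In each of the next two sections we choose sets N₀ ⊆ N₁ ⊆ N₂ ⊆ N₃ in ℤ_k, with 0 ∈ N₀. A flow f **fits** 𝔅 if f(e) ∉ N_i for all i and all e ∈ B_i. Define a cost on ℤ_k by

$$c(y)=\begin{cases}1&y\in N_1,\\ 1/2&y\in N_2\setminus N_1,\\ 1/3&y\in N_3\setminus N_2,\\ 1/4&y\notin N_3.\end{cases}$$

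Put c_f(S) = Σ_{e∈S} c(f(e)), and

$$\Delta=\sum_{y\in\mathbb Z_k}\Big(c(y)-\frac14\Big)=\frac{|N_1|}2+\frac{|N_2|}6+\frac{|N_3|}{12}.$$

We use the matroid partition theorem [5]. Given matroids on K with rank functions r_i, the set K can be partitioned into sets independent in the respective matroids if Σ_i r_i(S) ≥ |S| for all S ⊆ K.

**Lemma 6.** In any graph, if c_f(K) < ν(K) for some edge set K, then f fits a frame with nonempty union.

*Proof.* Take K minimal. For nonempty S ⊆ K we have c_f(K∖S) ≥ ν(K∖S), and hence c_f(S) < r_K(S). In particular, no edge of K has cost 1.

Let K_i = {e ∈ K : f(e) ∉ N_i}. Each e ∈ K lies in exactly 1/c(f(e)) of the four sets K_i. Thus, for all S ⊆ K,

$$\sum_i r_K(S\cap K_i)\ \ge\ \sum_i c_f(S\cap K_i)=|S|.$$

So K has a partition into free sets B_i ⊆ K_i. ∎

The next lemma is the standard augmenting-path argument for matroid partition.

**Lemma 7.** Suppose the ground set of a matroid is a union of t − 1 independent sets. Then any two ordered partitions into t independent sets are joined by a sequence of such partitions, each step moving one element. Empty classes are allowed.

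*Proof.* We first show that any class, say B_t, can be emptied. Fix e ∈ B_t. Call x *movable* if x ∉ B_i and B_i + x is independent for some i < t. Draw an arc x → y if, for some i < t, we have x ∉ B_i and y ∈ B_i, and y lies on a matroid circuit in B_i + x.

Let R be the set reachable from e. If R has no movable element, then B_i ∩ R spans R for every i < t. This gives |R| = 1 + (t−1)·rank(R), contrary to the hypothesis.

So take a shortest path e = x₀ → … → x_ℓ to a movable element, and move x_ℓ. If ℓ = 0, then B_t shrinks. Otherwise x_{ℓ−1} becomes movable. The earlier arcs survive, because their circuits avoid x_ℓ by the minimality of the path. Repeating this removes e from B_t, and eventually empties B_t.

Now fix a partition into independent sets I₁,…,I_{t−1}. Empty the first class, move I₁ into it, and apply induction on t to the remaining elements and classes. The case t = 1 is trivial. Every partition is thus joined to (I₁,…,I_{t−1},∅). ∎

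**Proposition 8.** 𝓕(G,k) is connected if the following hold for every frame 𝔅, with union H.

* **(P1)** Nowhere-zero flows that fit 𝔅 and agree outside H are equivalent under ∼.
* **(P2)** If H = E, then some flow fits 𝔅.
* **(P3)** If H ≠ E, then every nowhere-zero flow fitting 𝔅 is equivalent to a flow f fitting 𝔅 such that c_f(K) < ν_{G/H}(K) for some K ⊆ E∖H.

*Proof.* Start with any nowhere-zero flow and the empty frame. By (P3) and Lemma 6 applied in G/H, we can pass to an equivalent flow that fits a frame with a larger union. Eventually the union is E. By shrinking the sets B_i, we may assume that they partition E.

By (P1) and (P2), each partition of E into four free sets determines one equivalence class. If two partitions differ by moving one edge, their componentwise union is a frame. A flow fitting it fits both partitions, so they determine the same class.

Finally, (2) gives r_E(S) = ν(G/(E∖S)) ≥ |S|/3 for all S. So E is a union of three free sets. By Lemma 7, all the partitions determine the same class. ∎

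## 6. Proof of Theorem 1(b)

Let p₁ ≤ p₂ ≤ … be the prime factors of k. For 0 ≤ i ≤ 3, let N_i be the subgroup of order n_i = p₁⋯p_i, with n₀ = 1. Put N₄ = ℤ_k.

The hypothesis gives k ≥ 3n₃. Also 2n₃ ≥ 6n₁ + 2n₂ − 8. Indeed, this reads 16 ≥ 12 if p₃ = 2, and otherwise 2n₃ ≥ 6n₂ ≥ 2n₂ + 8n₁. Hence k ≥ 12Δ − 8, and the average cost of a nonzero element is

$$\frac14+\frac{\Delta-3/4}{k-1}\le\frac13. \tag{3}$$

Fix a frame 𝔅 with union H. Say that a flow *fits from i* if it avoids N_j on B_j for all j with i ≤ j ≤ 3.

**Lemma 9.** Let 0 ≤ i ≤ 4. Suppose that ψ and ψ′ fit from i, and that every value of ψ − ψ′ is zero or lies outside N_i. Then there is an N_i-valued flow h on H such that both ψ + h and ψ′ + h fit 𝔅.

*Proof.* Treat j = i−1,…,0 in turn. On an edge e ∈ B_j, the two current values are equal or lie in different cosets of N_{j+1}. So the elements of N_{j+1} whose addition puts one of them into N_j form at most one coset of N_j. Choose u_e ∈ N_{j+1} outside that coset.

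Add to both flows an N_{j+1}-valued flow on H that has the values u_e on B_j. This gives the condition for j and preserves the conditions for larger indices. ∎

**(P2)** is the case i = 4 and ψ = ψ′ = 0.

**(P1).** Let f and f′ be as in (P1). We show by induction on i that f ∼ f′ whenever f′ − f is N_i-valued. The case i = 0 is trivial.

Suppose f′ − f is N_{i+1}-valued. Let a be a divisor of k that generates N_{i+1}, and let F be a maximal forest of H disjoint from B_i. For each e ∈ H∖F in turn, add ±a repeatedly along its fundamental circuit, until the value on e is congruent to f′(e) modulo N_i.

For e ∈ B_i, we can do this without entering N_i. The cosets f(e) + ta + N_i are cyclically ordered, at most one of them is N_i, and neither the start nor the target is N_i.

We obtain flows f = ψ₀,…,ψ_ℓ that all fit from i, with ψ_ℓ − f′ taking values in N_i. For each t < ℓ, Lemma 9 gives h_t such that ψ_t + h_t and ψ_{t+1} + h_t fit 𝔅. These two flows are nowhere-zero, and they are equivalent by Lemma 5(i). The induction hypothesis supplies the remaining links:

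$$f\sim\psi_0+h_0,\qquad \psi_t+h_{t-1}\sim\psi_t+h_t,\qquad \psi_\ell+h_{\ell-1}\sim f'.$$

If ℓ = 0, the induction hypothesis applies directly.

**(P3).** Let Q = G/H. Consider all flows that fit 𝔅 and are equivalent to the given flow, and let 𝒦 be the set of their restrictions to Q.

*Claim.* Let g ∈ 𝒦, let 0 < a < k divide k, and let D be a circuit of Q. If g + aχ_D is nowhere-zero, then it belongs to 𝒦.

To see this, let f be a flow witnessing g ∈ 𝒦, and choose i with a ∈ N_{i+1}∖N_i. Extend D to a circuit C of G through a maximal forest of H disjoint from B_i. Both f and f + aχ_C fit from i. Take h from Lemma 9. Then (P1) and Lemma 5(i) give f ∼ f + h ∼ f + h + aχ_C, which proves the claim.

Since k is not a prime power, ℤ_k = U ⊕ W for two nontrivial subgroups U and W. For g ∈ 𝒦, the set R = {e : g(e) ∉ U} is the support of a quotient flow. So every edge of R lies on a circuit in R. Adding a generator of U along such a circuit creates no zero and preserves R. The generator can be chosen to divide k. By the claim, g + h ∈ 𝒦 for every U-valued flow h on R.

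These families of translates partition 𝒦. Within each family, the value on any e ∈ R is uniformly distributed over its coset of U.

Fix an edge e of Q, and let π(y) = Pr(g(e) = y) for a uniformly random g ∈ 𝒦. We have shown that π is constant on every coset of U other than U. The same holds for W. These cosets link all nonzero elements of U ⊕ W, so g(e) is uniform on ℤ_k∖{0}.

By (3) and (2), some g ∈ 𝒦 has c_g(E∖H) ≤ |E∖H|/3 < ν(Q). This is (P3), and Proposition 8 applies. ∎

## 7. Proof of Theorem 1(a)

Let k ≥ 30000, and put

$$N_0=N_1=\{y:\|y\|<11\},\qquad N_2=\{y:\|y\|<57\},\qquad N_3=\{y:\|y\|<287\}.$$

Then Δ = 21/2 + 113/6 + 573/12 < 78. Fix a frame 𝔅 with union H.

### 7.1 Moving a circuit one segment at a time

Let F be a maximal forest of H, and let C be a circuit in H. List the edges of C∖F in their order along C, and let D₁,…,D_t be their suitably directed fundamental circuits. By (F1), χ_C = χ_{D₁} + … + χ_{D_t}, and every partial sum has the form

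$$\chi_{D_1}+\dots+\chi_{D_j}=\chi_S+\chi_P. \tag{4}$$

Here S is an initial segment of C, and P is the path in F from the end of S back to its start.

Let h be an integer flow on H with |h| ≤ M, and let p be an integer with 1 ≤ p ≤ M. To **p-reduce** h, repeat the following round while |h| ≥ p. Choose a circuit C that conforms to h and contains an edge with |h(e)| ≥ p, and subtract pχ_{D₁},…,pχ_{D_t} in turn.

Each round decreases Σ_e ⌊|h(e)|/p⌋, so the process ends with |h| < p. Residues modulo p never change. Conformity gives |h − pχ_S| ≤ M for every segment S of C. So |h| ≤ M after each round, and by (4),

$$|h|\le M+p\quad\text{throughout.} \tag{5}$$

### 7.2 Proof of (P1)

A *walk* is a sequence of flows, zeros allowed, in which consecutive terms differ by χ_C for a circuit C in H. Two flows are *within d* if their difference has ‖·‖ ≤ d on every edge.

We first modify a walk so that few edges are near zero at any one time. We then jump over the remaining zeros.

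**Lemma 10.** Let B be free in H, and let s ∈ {11, 57}. Take a walk whose two ends have ‖·‖ ≥ s on B. Then there is a walk with the same ends in which every term

* is within 4s + 2 of a term of the given walk, and
* has ‖·‖ < s on at most one edge of B.

*Proof.* Take a maximal forest F of H disjoint from B. By (4), refine the given walk to a walk ψ₀,…,ψ_ℓ that uses only fundamental circuits. Each ψ_j is within 2 of an original term.

At stage j, the new walk will have reached g = ψ_j + h, where h is an integer flow on H with |h| < 2s, and every e ∈ H∖F satisfies:

(∗) If e ∈ B and ‖ψ_j(e)‖ < s, then ⟨ψ_j(e)⟩ + h(e) = ±s. Otherwise h(e) = 0.

In particular, ‖g(e)‖ ≥ s on B. Start with h = 0.

Let ψ_{j+1} = ψ_j + χ_D, where D is the fundamental circuit of e. If e ∉ B, or if both ‖ψ_j(e)‖ and ‖ψ_{j+1}(e)‖ are at least s, add χ_D to g and keep h.

Otherwise both norms are at most s, and ⟨ψ_j(e)⟩ + h(e) = ±s. Keep g and replace h by h − χ_D, so that |h| ≤ 2s. Now every e′ ∈ H∖F with h(e′) ≠ 0 lies in B and has ‖ψ_{j+1}(e′)‖ ≤ s. It also satisfies ⟨ψ_{j+1}(e′)⟩ + h(e′) = ±s, with the sign of h(e′).

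Next, 2s-reduce h, performing each subtraction of a vector 2sχ_{D′} as 2s unit steps of g. Such a subtraction changes just one edge outside F, and takes its value from ±s to ∓s. So the properties in the previous paragraph hold again after each subtraction, and at most one edge of B is ever in the interval (−s,s).

By (5), |h| ≤ 4s throughout. This includes the unit steps, by convexity. At the end |h| < 2s, which forces h(e′) = 0 on the edges e′ ∈ H∖F with ‖ψ_{j+1}(e′)‖ = s. Thus (∗) is restored.

At stage ℓ, condition (∗) gives h = 0 outside F. Hence h = 0 and g = ψ_ℓ. ∎

**Lemma 11.** Let F be a maximal forest of H. Let f = ψ₀,…,ψ_ℓ = f′ be a walk between nowhere-zero flows that have ‖·‖ ≥ 11 on H. If every term has ‖·‖ < 11 on at most two edges of F, then f ∼ f′.

*Proof.* We follow the walk by a flow g = ψ_j + h, where h is an integer flow on H. At stage j, call e ∈ H *low* if ‖ψ_j(e)‖ ≤ 10. Call it *protected* if ⟨ψ_j(e)⟩ + h(e) ≢ 0 (mod 4). We maintain:

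(∗∗) |h| ≤ 9, and every e ∈ H with ‖ψ_j(e)‖ ≤ 9 is protected.

This makes g nowhere-zero. A fundamental circuit D contains at most three low edges. Suppose we add aχ_D to h, where |a| ≤ 4, and (∗∗) holds before and after. Only low edges can cross zero, so by Lemma 5(iii) the class of g does not change.

At the end of each stage we will have |h| ≤ 3, with all low edges protected. Initially h = 0 and no edge is low.

When ψ_{j+1} = ψ_j + χ_C, keep g and replace h by h − χ_C. Every edge with ‖ψ_{j+1}(e)‖ ≤ 9 was low at stage j and is still protected, so (∗∗) holds. Now 4-reduce h. This preserves protection, and by (5) it preserves (∗∗).

Suppose some low edge e is unprotected. Since H is bridgeless, e lies on a fundamental circuit D. Each low edge of D excludes one residue modulo 4. So for some a ∈ {−1,0,1,2}, adding aχ_D to h protects all low edges of D. Afterwards |h| ≤ 5. Again 4-reduce h, which keeps |h| ≤ 9 by (5). Repeat until all low edges are protected. This completes the stage.

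At stage ℓ no edge is low. Use (F2) to remove h one conforming circuit at a time. These are unit moves between nowhere-zero flows, so g ∼ f′ by Lemma 5(i). ∎

Now let f and f′ be as in (P1). Take a maximal forest of H disjoint from B₃. For each edge e of H outside this forest, move its value from f(e) to f′(e) by unit steps along its fundamental circuit. For e ∈ B₃, stay within the cyclic interval ℤ_k∖N₃. This gives a walk from f to f′ with ‖·‖ ≥ 287 on B₃ throughout.

Apply Lemma 10 with B = B₂ and s = 57. Since 287 − 230 = 57, every new term has ‖·‖ ≥ 57 on B₃ and on all but at most one edge of B₂.

Apply Lemma 10 again with B = B₁ and s = 11. Since 57 − 46 = 11, every term now has ‖·‖ < 11 on at most two edges of B₁ ∪ B₂ ∪ B₃.

A maximal forest of H disjoint from B₀ lies inside B₁ ∪ B₂ ∪ B₃. So Lemma 11 gives f ∼ f′, proving (P1).

### 7.3 Proof of (P2)

**Lemma 12.** Every flow f agrees outside H with a flow that has ‖·‖ ≥ 887 on H.

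*Proof.* For each e ∈ H there is a residue d_e modulo 16 with the following property: for every integer t ≢ d_e (mod 16), the real number ⟨f(e)⟩ + tk/16 is at distance at least k/32 from kℤ.

Build an integer flow z on H, starting from 0. For i = 0,1,2,3 in turn, add 2^i times an integer flow on H, chosen on the free set B_i so that z(e) ≢ d_e (mod 2^{i+1}) for all e ∈ B_i. Later additions preserve this. At the end, z(e) ≢ d_e (mod 16) on all of H.

By (F3), round kz/16 to an integer flow w on H. Then ‖f(e) + w(e)‖ > k/32 − 1 > 887 for all e ∈ H. ∎

Such a flow fits 𝔅, which proves (P2).

### 7.4 Proof of (P3)

Let Q = G/H and m = |E(Q)|. Among the flows that fit 𝔅 and are equivalent to the given one, choose f minimising c_f(E(Q)). By Lemma 12 and (P1), we may assume that ‖f(e)‖ ≥ 887 on H.

Choose a uniformly from {1,…,600}. Independently, choose a random lift g of f as in Lemma 4. Define

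$$X=\{e\in E(Q): |g(e)|=a\ \text{ or }\ |g(e)|\ge k-a\},$$

$$c'(e)=\tfrac12\big(c(f(e)+a)+c(f(e)-a)\big).$$

For fixed a, the event |g(e)| ≥ k − a requires ‖f(e)‖ ≤ a, so it has probability at most a/k. Hence

$$\Pr(e\in X)\le\frac1{600}+\frac{300.5}{k}<0.012.$$

The 1200 elements f(e) ± a are distinct, so the mean of c′(e) is at most 1/4 + Δ/1200 < 0.315. Since c′(e) ≥ 1/4, the mean of |X| + c′(E(Q)∖X) is at most (0.315 + ¾·0.012)m = 0.324m. Fix a and g such that

$$|X|+c'(E(Q)\setminus X)\le m/3. \tag{6}$$

Let D be any circuit of Q − X, and extend it through H to a circuit C of G. By the definition of X and the bound on H, both g + aχ_C and g − aχ_C are nowhere-zero k-flows. Their residues have ‖·‖ ≥ 287 on H, so they fit 𝔅. By the minimality of f, neither has smaller cost on Q. Averaging the two inequalities gives

$$c_f(D)\le c'(D).$$

Let K be the set of edges that lie on circuits of Q − X. A uniformly random even subgraph of Q − X is an edge-disjoint union of circuits, and it contains each edge of K with probability 1/2. Therefore c_f(K) ≤ c′(K). By (6) and (2),

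$$c_f(K)\le m/3-|X|<\nu(Q)-|X|\le\nu(Q-X)=\nu_Q(K).$$

This is (P3). Proposition 8 completes the proof of Theorem 1. ∎
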